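# Arbitrary-order calculation of the Floquet multipliers and Lyapunov exponents of piecewise-smooth delay systems at grazing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational equation of a soft impacting system with delayed feedback has discontinuous coefficients, and near grazing the positions of the jumps are ill-conditioned. Zhang, Liu and Sieber gave a discretisation with step size $h$ and an error bound $O(h^{2/\kappa})$ for a multiplier of ascent $\kappa$. This paper constructs an explicit recurrence of arbitrary depth $p$ with error at most $C(ch)^{p/\kappa}$. The constants are independent of $h$ and $p$, and the coefficients need only be bounded and measurable, so events of any number and type are allowed. Sums of Lyapunov exponents computed by Gram–Schmidt orthonormalisation converge at the rate $(ch)^p$ under a dominated splitting. The error of the computed trajectory is also included. A contact of order $\nu$ with the impact boundary divides the order of the integrator by $\nu$. This loss is shown to be sharp, and computing the trajectory with depth $\nu p$ restores the full rate.

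**Keywords:** Lyapunov exponents; Floquet multipliers; Piecewise-smooth system; Delay differential equation; Grazing.

## 1. Introduction

A mechanical system grazes a constraint when it touches the constraint with zero normal velocity. Near such a motion, small changes of the parameters can change the stability drastically [1–3]. When the system is controlled by time-delayed feedback [4], its stability must be computed from a delay differential equation (DDE) that is both infinite-dimensional and nonsmooth. The relevant quantities are the Floquet multipliers for periodic motions and the Lyapunov exponents (LEs) for general motions.

For smooth DDEs, Breda *et al.* [5] proved spectral convergence of collocation for the multipliers. Piecewise collocation has been applied to nonsmooth coefficients by Borgioli *et al.* [6] and Breda *et al.* [7], and Andò *et al.* [8] recently gave a general convergence framework for continuous coefficients. The accuracy of these methods depends on how well piecewise polynomials approximate the eigenfunctions. A jump at time $t^*$ can reduce their smoothness at all times $t^*+i\tau$, where $\tau$ is the delay. Barton [9] computed the stability of orbits of piecewise-smooth DDEs with transversal switching. For ordinary differential equations, Griewank *et al.* [10] obtained an integrator of order two without any condition on the switching, and of order three when there are finitely many switches.

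LEs are usually computed by repeated orthonormalisation [11]. Error bounds for this procedure rely on a separation of growth rates [12]. Breda and Van Vleck [13] gave an error analysis for linear DDEs based on collocation and Fourier projection; see also [14].

Zhang, Liu and Sieber [15] considered nonsmoothness, delay and grazing together. They combined the trapezoidal rule with corrections at crossing and grazing events. Their main theorem bounds the error of a multiplier of ascent $\kappa$ by $O(h^{2/\kappa})$, with the coefficients of the variational equation taken as given. They point out that a higher order would need further corrections at the events, and that frequent grazing reduces the rate. Their analysis concerns a single period and does not bound the error of the LEs of a chaotic trajectory.

The present work improves this result in three ways.

1. The rate $h^{2/\kappa}$ is replaced by $(ch)^{p/\kappa}$ for every $p$, with no assumption on the events (Theorem 5.4). At a fixed small $h$, the convergence is exponential in the dimension of the matrix.
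2. The error of the trajectory is included, and the full rate is obtained at grazing (Theorem 5.5). The required accuracy of the trajectory is sharp (Proposition 4).
3. Error bounds of the same order are proved for the LEs of non-periodic trajectories with a dominated splitting (Theorems 6.1 and 6.2).

To our knowledge, rates of arbitrary order were not previously available for bounded measurable coefficients or at grazing.

The method restarts a Picard iteration at every mesh point and has two close predecessors. The operators $S$ and $K$ of Section 3 are those used by Sieber and Szalai [16] to build characteristic matrices for periodic DDEs. In the periodic linear case, our recurrence amounts to truncating the Neumann series of their inverse operator. García *et al.* [17] derived high-order schemes for constant coefficients that likewise use values several delays in the past. The main new tool is a modified DDE that the recurrence solves exactly (Lemma 5.1). It makes standard perturbation arguments [18–20] applicable without smoothness or periodicity of the coefficients.

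Section 2 introduces the model. Section 3 constructs the approximate Jacobian matrices, and Section 4 explains how they are evaluated at the discontinuity. Section 5 contains the convergence analysis for the multipliers, and Section 6 treats the LEs. Section 7 gives two analytical examples and Section 8 concludes. All proofs are in the Appendix.

## 2. Mathematical model and relevant preparations

The controlled soft impact oscillator of [15] is

$$
\dot x=v,\qquad \dot v=a\omega^2\sin\omega t+u(t)-2\zeta v-x-\beta\max(x-e,0),\qquad u(t)=k\big(v(t-\tau)-v(t)\big), \tag{2.1}
$$

where $a,\omega,e,\tau>0$ and $\zeta,\beta,k\ge0$. It belongs to the class

$$
\dot y(t)=f(t,y(t),y(t-\tau)),\qquad f=\begin{cases}f_1,&H(y(t))>0,\\ f_2,&H(y(t))\le0,\end{cases}\qquad y(t)\in\mathbb R^d. \tag{2.2}
$$

We assume that $f_1,f_2,H$ are smooth, with bounded first and second derivatives in the state variables, and that $f_1,f_2$ are $T$-periodic in $t$. On $\{H=0\}$ we require $f_1=f_2$ and $\nabla H\ne0$. The ratio $\tau/T$ is arbitrary.

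Fix $\ell\ge1+\sup(|\partial_2f_j|+|\partial_3f_j|)$, $j=1,2$, and write $(Fw)(t)=f(t,w(t),w(t-\tau))$. Since $f$ is continuous, $F$ is Lipschitz with constant $\ell$ in the supremum norm. A bounded, locally absolutely continuous function $w$ on $\mathbb R$ has *defect* $\eta$ if $|\dot w-Fw|\le\eta$ almost everywhere.

We consider linear equations

$$
\dot z(t)=A(t)z(t)+B(t)z(t-\tau)=:(Lz)(t). \tag{2.3}
$$

We call $L$ *admissible* if $A,B$ are measurable on $\mathbb R$ and $|A|+|B|\le\ell$. The variational equation along $w$ is the admissible $L_w$ with coefficients $A_w=\partial_2f_j$ and $B_w=\partial_3f_j$, where $j$ is selected by $H(w(t))$ as in (2.2). For two admissible equations, put

$$
\delta_n(L,\hat L)=\int_{nT}^{(n+1)T}\big(|A-\hat A|+|B-\hat B|\big)\,dt .
$$

Let $U_n$ be the solution operator of (2.3) on $Y=C([-\tau,0],\mathbb R^d)$ from time $nT$ to time $(n+1)T$, and let $U_n^i=U_{n+i-1}\cdots U_n$. If $L$ is $T$-periodic, its *multipliers* are the nonzero eigenvalues of $U_0$. The *ascent* of a multiplier is the length of its longest Jordan chain.

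**Definition 2.1.** For a solution $y$ of (2.2) on $\mathbb R$, let $\Sigma(\eta)=\{t:|H(y(t))|\le\eta\}$ and

$$
\sigma_y(\eta)=\sup_s\operatorname{meas}\big(\Sigma(\eta)\cap[s,s+T]\big),\qquad
\bar\sigma_y(\eta)=\limsup_{m\to\infty}\tfrac1m\operatorname{meas}\big(\Sigma(\eta)\cap[0,mT]\big).
$$

The solution is *non-sticking* if $\sigma_y(\eta)\to0$ as $\eta\to0$. It has *contact order at most* $\nu\ge1$ if $\sigma_y(\eta)\le c\eta^{1/\nu}$ for some $c$.

Transversal crossings correspond to $\nu=1$ and ordinary grazing to $\nu=2$. Along a non-sticking solution, the $U_n$ are the derivatives of the Poincaré map, by estimate (A.2) below.

**Definition 2.2.** For a bounded operator $W$, let $V_j(W)=\sup|\det(\xi_i(Wx_{i'}))_{i,i'\le j}|$, where the supremum is over unit vectors $x_{i'}$ and unit functionals $\xi_i$. The LEs per period, $\vartheta_1\ge\vartheta_2\ge\cdots$, are defined by

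$$
\vartheta_1+\dots+\vartheta_j=\lim_{m\to\infty}\tfrac1m\ln V_j(U_0^m)
$$

whenever the limits exist.

This is the usual definition by volume growth [21]. For a matrix, $V_j$ is the product of the $j$ largest singular values. For a periodic equation, the LEs are the logarithms of the moduli of the multipliers.

**Definition 2.3.** Let $P_n$, $n\in\mathbb Z$, be uniformly bounded projections on $Y$ of finite rank $j$ with $P_{n+1}U_n=U_nP_n$. Let $\mu(n,i)$ be the conorm (minimal stretch) of $U_n^i$ on $\operatorname{ran}P_n$. Equation (2.3) is *dominated with index* $j\geq1$ if there are $c,\alpha,\gamma_0>0$ such that, for all $n$ and $i\ge0$,

$$
\mu(n,i)\ge c^{-1}e^{-\gamma_0iT},\qquad \|U_n^i|_{\ker P_n}\|\le c\,e^{-\alpha i}\mu(n,i). \tag{2.4}
$$

It is *hyperbolic* if $\mu(n,i)\ge c^{-1}e^{\alpha i}$ and $\|U_n^i|_{\ker P_n}\|\le ce^{-\alpha i}$, where $j=0$ is allowed.

A hyperbolic equation with $j\ge1$ is dominated with index $j$.

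## 3. Constructing the Jacobian matrix of the Poincaré map

Let $h=T/N\le1$, $t_n=nh$ and $N_\tau=\lceil\tau/h\rceil$. Denote by $\lfloor t\rfloor$ the last mesh point not exceeding $t$. Given nodal values $(y_n)$, define on every cell $[t_n,t_{n+1})$

$$
y^{[0]}(t)=y_n,\qquad y^{[q]}(t)=y_n+\int_{t_n}^t(Fy^{[q-1]})(s)\,ds,\qquad q=1,\dots,p. \tag{3.1}
$$

The scheme of *depth* $p\ge1$ is

$$
y_{n+1}=y^{[p]}(t_{n+1}^-). \tag{3.2}
$$

By induction, $y^{[q]}$ on cell $n$ depends only on $y_n,\dots,y_{n-qN_\tau}$, so (3.2) is explicit. If (3.2) holds for all $n$, we call $w=y^{[p]}$ a *numerical solution*.

**Proposition 1.** *A numerical solution with bounded nodal values has defect $\bar F(\ell h)^p$, where $\bar F=\|Fy^{[0]}\|_\infty$.*

For an admissible $\hat L$, define

$$
(Sz)(t)=z(\lfloor t\rfloor),\qquad (Kz)(t)=\int_{\lfloor t\rfloor}^t(\hat Lz)(s)\,ds,\qquad R_p=\sum_{i=0}^pK^iS .
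$$

The operators $S$ and $R_p$ use only the nodal values $z_n=z(t_n)$, so they also act on sequences. Applying (3.2) to $\dot z=\hat Lz$ gives

$$
z_{n+1}=(R_pz)(t_{n+1}^-). \tag{3.3}
$$

For example, if $\hat A=0$, $\hat B$ is constant and $\tau=N_\tau h$, then $z_{n+1}=\sum_{i\le p}(h\hat B)^iz_{n-iN_\tau}/i!$.

Put $Z_n=(z_n,\dots,z_{n-pN_\tau})\in\mathbb R^D$, where $D=d(pN_\tau+1)$. Then $N$ steps of (3.3) define a matrix $M_m$ through

$$
Z_{(m+1)N}=M_mZ_{mN}. \tag{3.4}
$$

This matrix takes the place of the Jacobian $U_m$. Its dimension is at most $p$ times that of the matrix used in [15] at the same step size.

## 4. Evaluating the algorithm at the discontinuity

The integrals in (3.1) can be reduced to polynomial arithmetic without distinguishing between crossing and grazing. Suppose that $y^{[q-1]}$ is piecewise polynomial. The *Taylor version* of (3.1) proceeds as follows on each cell.

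1. Split the cell at the break points of $y^{[q-1]}(\cdot)$ and $y^{[q-1]}(\cdot-\tau)$.
2. On each piece, replace $H$, $f_1$ and $f_2$, evaluated along $y^{[q-1]}$, by their Taylor polynomials in time of degree $p-1$ at the left end.
3. Split again where the polynomial for $H$ changes sign, select $f_1$ or $f_2$ by this sign, and integrate.

The same expansion and selection, applied to $\partial_2f_j$ and $\partial_3f_j$ along $w$, give piecewise polynomial coefficients $\hat A,\hat B$.

We call an admissible $\hat L$ *$\eta$-consistent with $w$* if $|\hat A-A_w|+|\hat B-B_w|\le\eta$ wherever $|H(w(t))|>\eta$. In particular, $L_w$ is $\eta$-consistent with $w$ for every $\eta\ge0$.

**Proposition 2.** *Fix $p$ and a bound for the nodal values, and let $h$ be small. The Taylor version produces a function $w$ with defect $\eta=O(h^p)$ and an $\hat L$ that is $\eta$-consistent with $w$. One step of it, or of (3.3) with this $\hat L$, needs a bounded number of arithmetic operations, derivative evaluations and root computations for polynomials of degree less than $p$. All bounds are independent of $h$ and of the trajectory.*

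It suffices to satisfy (3.2) up to a residual $O(h^{p+1})$. Closing the gap by a linear function on each cell then changes the defect by $O(h^p)$.

## 5. Convergence analysis

Unless stated otherwise, $C$ denotes a constant independent of $h$, $p$ and $\hat L$.

### 5.1. Properties of the evolution operator

Fix $\gamma>0$, and put $\ell_\gamma=\ell e^{\gamma(\tau+1)}$ and $\|z\|_t=\sup_{s\le t}e^{\gamma(s-t)}|z(s)|$. Let $X$ be the Banach space of continuous functions on $(-\infty,0]$ with finite norm $\|\cdot\|_0$. The definitions give

$$
\|Kz\|_t\le\ell_\gamma h\|z\|_t,\qquad |(\hat LK^pSz)(t)|\le\ell_\gamma(\ell_\gamma h)^p\|z\|_t. \tag{5.1}
$$

We introduce the *modified equation*

$$
\dot z=\hat Lz-\hat LK^pSz. \tag{5.2}
$$

**Lemma 5.1.**

*(a) If a sequence satisfies (3.3) for $n\ge n_0$, then the function $z=R_p(z_n)$ takes these nodal values, and is continuous and satisfies (5.2) on $[t_{n_0},\infty)$.*

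*(b) Let $\ell_\gamma h<1$. If $z$ solves (5.2) on $\mathbb R$ and $\|z\|_0<\infty$, then $z=R_pz$ and the nodal values of $z$ satisfy (3.3).*

Let $\mathcal U_n$ and $\hat{\mathcal U}_n$ be the solution operators on $X$ of (2.3) and (5.2), respectively, from time $nT$ to time $(n+1)T$. Put

$$
\varepsilon_n=\delta_n(L,\hat L)+(\ell_\gamma h)^p .
$$

**Lemma 5.2.** *If $L,\hat L$ are admissible and $\ell_\gamma h<1$, then $\|\mathcal U_n\|,\|\hat{\mathcal U}_n\|\le C$ and $\|\hat{\mathcal U}_n-\mathcal U_n\|\le C\varepsilon_n$. Here $C$ depends only on $\ell,\gamma,\tau,T$.*

### 5.2. Approximation of the trajectory

We consider bounded non-sticking solutions $y$ on $\mathbb R$ of two kinds:

- **(P)** $y$ is $T$-periodic and $1$ is not a multiplier of $L_y$;
- **(H)** $L_y$ is hyperbolic.

In case (P), all functions and coefficients below are taken to be $T$-periodic. Subharmonic orbits are covered by replacing $T$ with a multiple.

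**Lemma 5.3.** *In either case there are $\rho_0,\eta_0\in(0,1)$ and $C$ with the following properties.*

*(a) If $(\ell h)^p\le\eta_0$, there is a numerical solution $w$ of depth $p$ with $\|w-y\|_\infty\le\rho_0$ and defect $C(\ell h)^p$.*

*(b) Every $w$ with defect $\eta$ and $\|w-y\|_\infty\le\rho_0$ satisfies $\|w-y\|_\infty\le C\eta$.*

*(c) If, in addition, $\hat L$ is $\eta$-consistent with $w$, then*

$$
\delta_n(L_y,\hat L)\le C\eta+C\operatorname{meas}\big(\Sigma(C\eta)\cap[nT,(n+1)T]\big).
$$

### 5.3. Convergence of the nonzero eigenvalues

**Theorem 5.4.** *Let $L$ be admissible and $T$-periodic. Let $\lambda$ be a multiplier with algebraic multiplicity $m_a$ and ascent $\kappa$, and choose $\gamma$ with $e^{-\gamma T}<|\lambda|$. There are $r,\varepsilon_*,C>0$ such that the following holds for all $h$, all $p$ and all admissible $T$-periodic $\hat L$ with*

$$
\varepsilon:=\delta_0(L,\hat L)+(\ell_\gamma h)^p\le\varepsilon_* .
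$$

*The matrix $M_0$ has exactly $m_a$ eigenvalues $\hat\lambda_i$ within distance $r$ of $\lambda$, counted with multiplicity, and*

$$
\max_i|\hat\lambda_i-\lambda|\le C\varepsilon^{1/\kappa},\qquad \Big|\frac1{m_a}\sum_i\hat\lambda_i-\lambda\Big|\le C\varepsilon. \tag{5.3}
$$

*Moreover, if a circle $|\mu|=\rho>e^{-\gamma T}$ contains no multiplier, then $M_0$ and $U_0$ have equally many eigenvalues outside it for small $\varepsilon$.*

The case $\hat L=L$ is the setting of the main theorem of [15], and (5.3) gives the bound $C(\ell_\gamma h)^{p/\kappa}$. The next theorem includes the error of the trajectory.

**Theorem 5.5.** *Let $y$ satisfy (P), and let $\lambda$ and $\gamma$ be as in Theorem 5.4 for $L=L_y$. Let $w$ have defect $\eta$ with $\|w-y\|_\infty\le\rho_0$, and let $\hat L$ be $\eta$-consistent with $w$. Then the conclusions of Theorem 5.4 hold with $\varepsilon$ replaced by*

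$$
E=\eta+\sigma_y(C\eta)+(\ell_\gamma h)^p, \tag{5.4}
$$

*provided $E$ is small enough. In particular, let $y$ have contact order at most $\nu$, let $w$ be a numerical solution of depth $p'$ as in Lemma 5.3(a), and let $\hat L=L_w$. Then*

$$
\max_i|\hat\lambda_i-\lambda|\le C\big[(\ell h)^{p'/\nu}+(\ell_\gamma h)^p\big]^{1/\kappa}. \tag{5.5}
$$

*For $p'\ge\nu p$, the error is at most $C(\ell_\gamma h)^{p/\kappa}$.*

By Proposition 2, the Taylor version has the same orders in $h$ for fixed depths. The impacts enter the error bound (5.4) only through $\sigma_y$. No lower bound on the impact velocities, or on the time between impacts, is needed.

## 6. Calculation of the Lyapunov exponents

Choose a $D\times j$ matrix $Q_0$ with orthonormal columns. For $n\ge1$, let $Q_n$ be the Gram–Schmidt orthonormalisation of $M_{n-1}Q_{n-1}$, and let $r_{n,1},\dots,r_{n,j}$ be the lengths divided out. The computed exponents after $m$ periods are

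$$
\hat\vartheta_i(m)=\frac1m\sum_{n=1}^m\ln r_{n,i}. \tag{6.1}
$$

We measure the error of their sum by

$$
\mathcal E_j=\limsup_{m\to\infty}\Big|\sum_{i=1}^j\hat\vartheta_i(m)-\frac1m\ln V_j(U_0^m)\Big| .
$$

If the true LEs exist, every accumulation point of the computed sum lies within $\mathcal E_j$ of $\vartheta_1+\dots+\vartheta_j$.

**Theorem 6.1.** *Let $L$ be admissible and dominated with index $j$, and let $\gamma>\gamma_0$. There are $\varepsilon_*,C>0$ such that, for all $h$, $p$ and admissible $\hat L$ with $\sup_n\varepsilon_n\le\varepsilon_*$, and for almost every $Q_0$,*

$$
\mathcal E_j\le C\Big[(\ell_\gamma h)^p+\limsup_{m\to\infty}\frac1m\sum_{n=0}^{m-1}\delta_n(L,\hat L)\Big].
$$

**Theorem 6.2.** *Let $y$ satisfy (H), let $L_y$ be dominated with index $j$, and let $\gamma>\gamma_0$. Let $w$ have defect $\eta$ with $\|w-y\|_\infty\le\rho_0$, and let $\hat L$ be $\eta$-consistent with $w$. If the quantity $E$ in (5.4) is small enough, then for almost every $Q_0$,*

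$$
\mathcal E_j\le C\big[\eta+\bar\sigma_y(C\eta)+(\ell_\gamma h)^p\big].
$$

*In particular, let $w$ be a numerical solution of depth $p'$ as in Lemma 5.3(a), and let $\hat L=L_w$. Then $\mathcal E_j\le C(\ell_\gamma h)^p$ in each of the following cases:*

- *$y$ has contact order at most $\nu$, and $p'\ge\nu p$;*
- *$\bar\sigma_y(\eta)=O(\eta)$, and $p'\geq p$.*

Hyperbolicity already gives domination at the unstable index, so Theorem 6.2 covers the sum of the positive LEs with no further assumption. If there is domination at both indices $j-1$ and $j$, subtraction gives the same bound for $\vartheta_j$ itself. The second case allows the trajectory to graze repeatedly, provided the time it spends near the boundary is not excessive on average.

**Remark.** The algorithm consists of the following steps.

**Step 1:** Choose the order $p$ and a bound $\nu$ for the contact order.

**Step 2:** Compute $w$ with depth $\nu p$, and form $\hat L$ as in Section 4.

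**Step 3:** Apply (3.3) with depth $p$ to obtain the action of the matrices $M_m$.

**Step 4:** Take the eigenvalues of $M_0$ for a periodic orbit. Otherwise use (6.1) with a random $Q_0$.

## 7. Analytical examples

### 7.1. The soft impact oscillator

**Proposition 3.** *Every bounded solution of (2.1) on $\mathbb R$ with $\sup|u|<e-a\omega^2$ has contact order at most $2$.*

The parameters used in [15] are $e=1.26$, $a=0.7$ and $\omega=0.802$, so $e-a\omega^2>0.8$. Proposition 3 therefore covers every bounded motion, periodic or not, whose control signal stays below $0.8$. If $\tau=T$, it covers every $T$-periodic orbit for every gain $k$, because then $u=0$. For such motions, the depths $2p$ and $p$ give the full rates of Theorems 5.5 and 6.2 under the remaining hypotheses of those theorems.

### 7.2. Sharpness of the loss at grazing

Let $\nu\ge2$ be even, $T=\pi$ and $y_*(t)=-\sin^\nu t$. Given a depth $p'$, choose a smooth $\pi$-periodic function $\theta\ge0$ that is not identically zero. Modulo $\pi$, let its support lie in $(0,\pi/2)$ if $p'$ is even, and in $(\pi/2,\pi)$ if $p'$ is odd. Consider

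$$
\dot y=-\theta(t)y-\max(y,0)+\dot y_*(t)+\theta(t)y_*(t). \tag{7.1}
$$

This equation has the form (2.2) with $H(y)=y$. Its periodic solution $y_*$ has contact order $\nu$ and the single multiplier $\lambda=\exp(-\int_0^\pi\theta\,dt)<1$.

**Proposition 4.** *Let $w$ be a periodic numerical solution of (7.1) of depth $p'$ as in Lemma 5.3(a). Compute $\hat\lambda$ from $L_w$ with a fixed depth $p>p'/\nu$. Then there is $c>0$ such that $|\hat\lambda-\lambda|\ge ch^{p'/\nu}$ for all small $h$.*

Thus the exponent $p'/\nu$ in (5.5) cannot be improved, and $p'\ge\nu p$ is necessary for order $p$. The same error occurs in the LE $\ln\lambda$. The proof applies to any integrator that displaces the orbit across the boundary by a multiple of $h^{p'}$. In particular, a second-order trajectory can give a multiplier that is only first-order accurate at ordinary grazing.

## 8. Conclusions

An explicit recurrence has been constructed that approximates the multipliers of a DDE with bounded measurable coefficients to any order. It does the same for sums of LEs under a dominated splitting. For continuous piecewise-smooth systems, the effect of grazing reduces to the time spent near the boundary. This causes a sharp loss of order by the factor $\nu$, which a more accurate trajectory removes.

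The results have the following limits.

- The vector field must be continuous, so rigid impacts and dry friction are not covered.
- Theorem 6.2 concerns computed trajectories that stay close to a hyperbolic solution. It makes no claim about non-hyperbolic attractors. Without domination, LEs can be discontinuous even for matrix cocycles [22].
- The dimension grows linearly in $p$, but the worst-case bound on the work per step grows rapidly with $p$.
- The study is analytical, and no numerical experiments are reported.

## Appendix

*Proof of Proposition 1.* From (3.1), $\|y^{[1]}-y^{[0]}\|_\infty\le h\bar F$ and $\|y^{[q+1]}-y^{[q]}\|_\infty\le\ell h\|y^{[q]}-y^{[q-1]}\|_\infty$. Hence, for any bounded nodal values,

$$
\|Fy^{[p-1]}-Fy^{[p]}\|_\infty\le\bar F(\ell h)^p. \tag{A.1}
$$

If (3.2) holds, then $w=y^{[p]}$ is continuous and $\dot w=Fy^{[p-1]}$ almost everywhere. ∎

*Proof of Proposition 2.* Here the constants may depend on $p$. Let $n_q$ bound the number of pieces of $y^{[q]}$ per cell. A shifted cell meets at most two cells, so the first splitting gives at most $3n_{q-1}$ pieces. The second splits each of them into at most $p$ pieces. Thus $n_q\le(3p)^q$.

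By induction on $q$, the Taylor coefficients of every piece are bounded independently of $h$. Each Taylor remainder is therefore $O(h^p)$. If the wrong branch is selected at some time, then $|H(y^{[q-1]})|=O(h^p)$ at that time. Since $f_1=f_2$ and $\nabla H\neq0$ on $\{H=0\}$, we have $|f_1-f_2|\le C|H|$ on bounded sets. So the integrand always differs from $Fy^{[q-1]}$ by $O(h^p)$. This remains true if the roots are located with error $O(h^p)$.

It follows that

$$
\|y^{[q+1]}-y^{[q]}\|_\infty\le\ell h\|y^{[q]}-y^{[q-1]}\|_\infty+O(h^{p+1}),
$$

and the defect is $O(h^p)$ as in Proposition 1. The same observations show that $\hat L$ is $O(h^p)$-consistent with $w$. It is admissible for small $h$ because of the margin $1$ in the choice of $\ell$. Finally, $K^iSz$ is piecewise polynomial for $i\le p$, with bounded degree and a bounded number of pieces per cell. ∎

*Proof of Lemma 5.1.* (a) The terms $K^iSz$ with $i\ge1$ vanish at the nodes, and (3.3) gives continuity. Inside each cell, $\dot z=\hat LR_{p-1}z=\hat L(z-K^pSz)$.

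(b) Integrating (5.2) from $\lfloor t\rfloor$ to $t$ gives $(I-K)z=Sz-K^{p+1}Sz$. The right-hand side equals $(I-K)R_pz$. So $g=z-R_pz$ satisfies $g=Kg$ and $\|g\|_t<\infty$, and (5.1) forces $g=0$. Continuity of $z$ at the nodes then gives (3.3). ∎

*Proof of Lemma 5.2.* By (5.1), the right-hand sides of both equations are bounded by $2\ell_\gamma\|z\|_t$. Picard iteration gives unique solutions, and Gronwall's inequality gives $\|z\|_t\le e^{2\ell_\gamma(t-s)}\|z\|_s$. The two right-hand sides differ by at most

$$
\big[e^{\gamma\tau}(|A-\hat A|+|B-\hat B|)(t)+\ell_\gamma(\ell_\gamma h)^p\big]\|z\|_t .
$$

Gronwall's inequality, applied to the difference of two solutions with the same initial function, gives the claim. ∎

*Proof of Lemma 5.3.* Put $\|g\|_*=\sup_s\int_s^{s+T}|g|\,dt$. The history segments $\phi_n\in Y$, at the times $nT$, of a solution of $\dot z=L_yz+g$ satisfy $\phi_{n+1}=U_n\phi_n+g_n$ with $\|g_n\|\le C\|g\|_*$.

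In case (P), a power of $U_0$ is compact, so $I-U_0$ is invertible and there is a unique periodic solution. In case (H), the exponential dichotomy gives a unique bounded solution [19, Section 7.6]. In both cases we denote it by $Gg$, and $\|Gg\|_\infty\le C_G\|g\|_*$.

Let $\Phi(z)=F(y+z)-Fy-L_yz$, and let $l$ be a Lipschitz constant of $H$. Where $|H(y(t))|>l\|z\|_\infty$, the functions $y$ and $y+z$ select the same branch, so $|\Phi(z)|\le C\|z\|_\infty^2$. Elsewhere $|\Phi(z)|\le2\ell\|z\|_\infty$. Hence

$$
\|\Phi(z)\|_*\le C\|z\|_\infty\big(\|z\|_\infty+\sigma_y(l\|z\|_\infty)\big). \tag{A.2}
$$

As $y$ is non-sticking, we can choose $\rho_0$ such that $C_G\|\Phi(z)\|_*\le\frac12\|z\|_\infty$ whenever $\|z\|_\infty\le\rho_0$.

(a) For a continuous $z$ with $\|z\|_\infty\le\rho_0$, form the iterates (3.1) from the nodal values of $y+z$. Put $\Delta(z)=Fy^{[p-1]}-Fy^{[p]}$. By (A.1), $\|\Delta(z)\|_\infty\le C(\ell h)^p$. For small $\eta_0$, the map $z\mapsto G(\Phi(z)+\Delta(z))$ therefore sends this ball into itself.

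Its image is uniformly Lipschitz in $t$, and so is relatively compact for locally uniform convergence. The map is also continuous in this topology. Indeed, $\Phi$ and $\Delta$ are continuous, and every limit point of the images of a convergent sequence is a bounded (in case (P), periodic) solution of the limiting linear equation, which is unique. The Schauder–Tychonoff theorem gives a fixed point $z$.

The function $w=y+z$ satisfies $\dot w=Fw+\Delta(z)$, and therefore

$$
w(t)-y^{[p]}(t)=\int_{\lfloor t\rfloor}^t(Fw-Fy^{[p]})\,ds .
$$

Since $\ell h<1$, this implies $w=y^{[p]}$. As $w$ is continuous, (3.2) holds.

(b) The difference $z=w-y$ satisfies $z=G(\Phi(z)+\dot w-Fw)$. Hence $\|z\|_\infty\le\frac12\|z\|_\infty+C_GT\eta$.

(c) Suppose that $|H(y(t))|>\eta+l\|w-y\|_\infty$. Then $w$ and $y$ select the same branch and $|H(w(t))|>\eta$, so the coefficients of $\hat L$ and $L_y$ differ by at most $C\eta$. At all other times they differ by at most $2\ell$. Integrating and using (b) gives the bound. ∎

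*Proof of Theorem 5.4.* We complexify all spaces and take $\varepsilon_*<1$, so that $\ell_\gamma h<1$.

Define $W$ on $X$ by $(W\phi)(s)=\phi(s+T)-\phi(0)$ for $s\le-T$, and $(W\phi)(s)=0$ for $-T\le s\le0$. Then $\|W^n\|\le2e^{-\gamma nT}$. By the Arzelà–Ascoli theorem, $\mathcal U_0-W$ and $\hat{\mathcal U}_0-W$ are compact. So in the region $|\mu|>e^{-\gamma T}$, the spectra of $\mathcal U_0$ and $\hat{\mathcal U}_0$ consist of isolated eigenvalues of finite multiplicity.

Fix $\mu$ in this region, and let $\mathcal T$ be the time shift by $T$. Each of $U_0$, $\mathcal U_0$, $\hat{\mathcal U}_0$ and $M_0$ is invertible on its generalised eigenspace for $\mu$. A generalised eigenvector therefore extends to a two-sided solution of the corresponding equation that is annihilated by a power of $\mathcal T-\mu$.

Conversely, such a solution is determined by its future, because $\mu\ne0$. It is $O(|t|^i|\mu|^{t/T})$ for some $i$ as $t\to-\infty$, so its weighted norm is finite. Hence each generalised eigenspace is isomorphic to the space of these solutions, with the operator acting as $\mathcal T$.

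For $U_0$ and $\mathcal U_0$ the solution spaces coincide. For $\hat{\mathcal U}_0$ and $M_0$ they are identified by Lemma 5.1, since $R_p$ commutes with $\mathcal T$. It therefore remains to compare $\mathcal U_0$ with $\hat{\mathcal U}_0$, and these differ by at most $C\varepsilon$ by Lemma 5.2.

Take a small circle of radius $r$ around $\lambda$. By the Neumann series for the resolvent, the Riesz projections $P$ and $\hat P$ of the two operators satisfy $\|\hat P-P\|\le C\varepsilon$. For small $\varepsilon$, the restriction $J=\hat P|_{\operatorname{ran}P}$ is thus an isomorphism onto $\operatorname{ran}\hat P$ with bounded inverse. On the $m_a$-dimensional space $\operatorname{ran}P$, the operator $\Lambda=J^{-1}\hat{\mathcal U}_0J$ has the eigenvalues $\hat\lambda_i$, and

$$
\Lambda-\mathcal U_0=J^{-1}\hat P(\hat{\mathcal U}_0-\mathcal U_0)=O(\varepsilon).
$$

Taking traces gives the second bound in (5.3). Since $(\mathcal U_0-\lambda)^\kappa$ vanishes on $\operatorname{ran}P$, we have $\|(\Lambda-\lambda)^\kappa\|\le C\varepsilon$, which gives the first. The last assertion follows by comparing the Riesz projections of an annulus $\rho<|\mu|<\rho'$, where $\rho'$ exceeds the norms of both operators. ∎

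*Proof of Theorem 5.5.* By Lemma 5.3(c), $\varepsilon\le CE$, so Theorem 5.4 applies. For the numerical solution, $\eta\le C(\ell h)^{p'}$. The contact condition then gives $\eta+\sigma_y(C\eta)\le C(\ell h)^{p'/\nu}$. ∎

*Proof of Theorem 6.1.* Take $\varepsilon_*<1$. We write $C'$ for constants that may depend on $h$ and $p$ but not on time. In each $j$-dimensional space below we fix an Auerbach basis. This identifies the space with $\mathbb R^j$ up to constants depending only on $j$, and determinants refer to these bases.

We use one elementary fact. Suppose that, up to isomorphisms that are bounded and have bounded inverses, an operator $W$ equals $\operatorname{diag}(a,b)$. Suppose also that $a$ is a $j\times j$ block and that $\|b\|$ is at most a constant times the conorm of $a$. Then

$$
V_j(W)\asymp|\det a|. \tag{A.3}
$$

For the lower bound, test with the basis vectors and their dual functionals. For the upper bound, note that the matrix in Definition 2.2 has the form $\Gamma a\Gamma'+O(\|b\|)$ with bounded $j\times j$ matrices $\Gamma,\Gamma'$. Each of its singular values is thus at most a constant times the corresponding singular value of $a$.

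*Step 1: lifting the splitting to $X$.* Let $\pi:X\to Y$ be the restriction map. By (2.4), each $\phi\in\operatorname{ran}P_n$ has a backward continuation through the spaces $\operatorname{ran}P_{n-i}$ that grows at most at the rate $\gamma_0<\gamma$. This continuation defines $\iota_n\phi\in X$ with $\|\iota_n\phi\|\asymp\|\phi\|$. The projections $\iota_nP_n\pi$ are uniformly bounded and invariant under $\mathcal U_n$. Denote their ranges by $E_n$ and their kernels by $F_n$. The conorm of $\mathcal U_n^i$ on $E_n$ is comparable to $\mu(n,i)$.

For $0\le i'\le i$, (2.4) gives $\mu(n,i')\le ce^{\gamma_0(i-i')T}\mu(n,i)$. Hence, for $\phi\in F_n$,

$$
\|\mathcal U_n^i\phi\|\le C\max_{0\le i'\le i}e^{-\gamma(i-i')T}e^{-\alpha i'}\mu(n,i')\|\phi\|\le Ce^{-\alpha'i}\mu(n,i)\|\phi\|,
$$

where $\alpha'=\min(\alpha,(\gamma-\gamma_0)T)>0$. The term $i'=0$ also accounts for the initial history.

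*Step 2: perturbing the splitting.* Give $E_n\oplus F_n$ the maximum of the norms of the two components. Write $\mathcal U_{iq}^q=\operatorname{diag}(a_i,b_i)$, and let $s_i$ be the conorm of $a_i$. By Step 1, we can fix $q$ with $qT\ge\tau$ such that

$$
s_i\ge2e^{-\gamma qT},\qquad\|b_i\|\le s_i/8\qquad\text{for all }i .
$$

Write $\hat{\mathcal U}_{iq}^q=\operatorname{diag}(a_i,b_i)+e_i$, and denote the blocks of $e_i$ by $e_i^{11},e_i^{12},e_i^{21},e_i^{22}$. By Lemma 5.2, for small $\varepsilon_*$,

$$
\|e_i\|\le C\sum_{n=iq}^{iq+q-1}\varepsilon_n\le s_i/8. \tag{A.4}
$$

Let $G:E_{iq}\to F_{iq}$ be linear with $\|G\|\le1$. The operator $\tilde a_i(G)=a_i+e_i^{11}+e_i^{12}G$ has conorm at least $7s_i/8$. The graph of $G$ is mapped onto the graph of

$$
\Psi_i(G)=(b_iG+e_i^{21}+e_i^{22}G)\,\tilde a_i(G)^{-1},\qquad\|\Psi_i(G)\|\le2/7 .
$$

The identity

$$
\Psi_i(G)-\Psi_i(G')=\big(b_i+e_i^{22}-\Psi_i(G')e_i^{12}\big)(G-G')\,\tilde a_i(G)^{-1}
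$$

shows that $\Psi_i$ has Lipschitz constant at most $3/7$. The contraction principle on sequences gives $(G_i)_{i\in\mathbb Z}$ with $\|G_i\|\le1$ and $G_{i+1}=\Psi_i(G_i)$. Put $\tilde a_i=\tilde a_i(G_i)$.

In the coordinates $(\xi,\chi-G_i\xi)$ on $E_{iq}\oplus F_{iq}$, the operator $\hat{\mathcal U}_{iq}^q$ is block upper triangular. Its diagonal blocks are $\tilde a_i$ and $\tilde b_i=b_i+e_i^{22}-G_{i+1}e_i^{12}$, with $\|\tilde b_i\|\le3s_i/8$. Its off-diagonal block is $e_i^{12}$. Let the superscript $(n)$ denote the product over $i=0,\dots,n-1$. Then

$$
\hat{\mathcal U}_0^{nq}=\begin{pmatrix}\tilde a^{(n)}&0\\0&\tilde b^{(n)}\end{pmatrix}\begin{pmatrix}I&\Omega_n\\0&I\end{pmatrix},\qquad
\Omega_n=\sum_{i<n}(\tilde a^{(i+1)})^{-1}e_i^{12}\,\tilde b^{(i)},
$$

and $\|\Omega_n\|\le\sum_{i\ge0}\frac17(\frac37)^i=\frac14$.

By (A.3), $V_j(\hat{\mathcal U}_0^{nq})\asymp|\det\tilde a^{(n)}|$, and the same holds for products starting at any other block. Applying (A.3) in $Y$ gives $V_j(U_0^{nq})\asymp|\det a^{(n)}|$. Finally, $\|a_i^{-1}(\tilde a_i-a_i)\|\le\|e_i\|/s_i\le1/8$, so (A.4) yields

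$$
\big|\ln|\det\tilde a^{(n)}|-\ln|\det a^{(n)}|\big|\le C\sum_{i<nq}\varepsilon_i. \tag{A.5}
$$

*Step 3: passing to the matrices.* Put $M^{(m)}=M_{m-1}\cdots M_0$, and let $\Pi:X\to\mathbb R^D$ read off the last $pN_\tau+1$ nodal values. We claim that

$$
\big|\ln V_j(M^{(nq)})-\ln|\det\tilde a^{(n)}|\big|\le C'. \tag{A.6}
$$

For the upper bound, take $Z_0\in\mathbb R^D$. Extend it backwards by zeros and forwards by (3.3), and form $z=R_p(z_n)$. On $(-\infty,0]$, replace $z$ by the piecewise linear interpolant of its nodal values. The resulting function is continuous. By Lemma 5.1(a), it solves (5.2) for $t\ge\tau$, since neither $Sz$ nor the values of $z$ on $[0,\infty)$ have changed.

Let $\mathcal JZ_0\in X$ be its history at time $qT$. Then $M^{(nq)}=\Pi\,\hat{\mathcal U}_q^{(n-1)q}\mathcal J$. By Step 2, $V_j(M^{(nq)})\le C'|\det\tilde a^{(n)}|$.

For the lower bound, let $\phi$ lie in the graph of $G_i$. Since the $\tilde a_i$ are invertible, $\phi$ extends to a solution $z$ of (5.2) on $\mathbb R$. By Lemma 5.1(b), $z=R_pz$ and (3.3) holds. The future of $z$ is therefore determined linearly by $\Pi\phi$. For each $n$,

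$$
C^{-1}(7/4)^ne^{-\gamma nqT}\|\phi\|\le\|z\|_{(i+n)qT}\le C'_n|\Pi\phi|+e^{-\gamma nqT}\|\phi\| .
$$

Fixing $n$ with $(7/4)^n\ge2C$ gives $\|\phi\|\le C'|\Pi\phi|$, uniformly in $i$. So the maps $\xi\mapsto\Pi(\xi,G_i\xi)$ are uniformly bounded above and below, and they intertwine $\tilde a^{(n)}$ with $M^{(nq)}$. This gives the lower bound in (A.6).

Multiplying by a bounded operator increases $V_j$ by at most a bounded factor. Also, $|\det a_i|$ and $|\det\tilde a_i|$ are bounded above and below. So (A.5) and (A.6) extend from multiples of $q$ to all $m$:

$$
\big|\ln V_j(M^{(m)})-\ln V_j(U_0^m)\big|\le C\sum_{n<m}\varepsilon_n+C'. \tag{A.7}
$$

*Step 4: Gram–Schmidt orthonormalisation.* The product of all $r_{n,i}$ with $n\le m$ and $i\le j$ is the $j$-volume of $M^{(m)}Q_0$. This volume lies between $V_j(M^{(m)})|\det(\Xi_m^TQ_0)|$ and $V_j(M^{(m)})$, where $\Xi_m$ contains the $j$ leading right singular vectors of $M^{(m)}$.

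For uniformly distributed $Q_0$, the variables $\ln|\det(\Xi_m^TQ_0)|$ are integrable and have the same law for all $m$. By the Borel–Cantelli lemma they are $o(m)$ almost surely. Dividing (A.7) by $m$ completes the proof. ∎

*Proof of Theorem 6.2.* Lemma 5.3(c) gives $\sup_n\varepsilon_n\le CE$. It also bounds the upper mean of the $\delta_n(L_y,\hat L)$ by $C(\eta+\bar\sigma_y(C\eta))$. Theorem 6.1 now applies. The two special cases follow from $\eta\le C(\ell h)^{p'}$ and $\bar\sigma_y\le\sigma_y$. ∎

*Proof of Proposition 3.* By (2.1) and the hypothesis, there are $\eta_1,c_1>0$ such that $\ddot x\le-c_1$ whenever $|x-e|\le\eta_1$ and $|v|\le\eta_1$. Both $x$ and $v$ are uniformly Lipschitz. So on every interval of a fixed small length, at least one of the following holds throughout:

$$
|x-e|\ge\eta_1/4,\qquad|v|\ge\eta_1/4,\qquad\ddot x\le-c_1 .
$$

Let $\eta<\eta_1/4$. In the first case $\Sigma(\eta)$ does not meet the interval. In the second it meets it in measure at most $8\eta/\eta_1$.

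In the third case, the set where $|v|\le\sqrt{c_1\eta}$ has length at most $2\sqrt{\eta/c_1}$. Its complement consists of at most two intervals, each of which meets $\Sigma(\eta)$ in measure at most $2\sqrt{\eta/c_1}$.

A bounded number of such short intervals covers one period, so $\sigma_y(\eta)\le C\sqrt\eta$. For larger $\eta$ this is trivial. ∎

*Proof of Proposition 4.* Here the constants may depend on the depths. By Lemma 5.3, $z=w-y_*$ is $O(h^{p'})$ and satisfies $z=G(\Phi(z)+\Delta)$, where $\Delta=Fy^{[p'-1]}-Fy^{[p']}$. By (A.2), $\|\Phi(z)\|_*=o(h^{p'})$. The operator $G$ is given by

$$
(Gg)(t)=\frac1{1-\lambda}\int_{t-\pi}^t\exp\Big(-\int_s^t\theta\Big)g(s)\,ds,
$$

and its kernel lies between two positive constants.

All iterates $y^{[q]}$ equal $y_*+O(h)$. So they are all negative, except on a set of cells whose total length per period is $o(1)$. On the exceptional cells, $\Delta=O(h^{p'})$ by (A.1). On every other cell $F$ is affine, and induction in (3.1) gives

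$$
y^{[q]}(t)-y^{[q-1]}(t)=(-\theta(t_n))^{q-1}\dot y_*(t_n)\frac{(t-t_n)^q}{q!}+O(h^{q+1}).
$$

On these cells $\Delta=\theta\,(y^{[p']}-y^{[p'-1]})$. The support of $\theta$ was chosen so that $(-1)^{p'-1}\dot y_*>0$ on it. Therefore

$$
\Delta(t)=\theta(t_n)^{p'}|\dot y_*(t_n)|\frac{(t-t_n)^{p'}}{p'!}+O(h^{p'+1}).
$$

Integrating against the kernel of $G$ shows that $z(t)\ge c_2h^{p'}$ for all $t$, with $c_2>0$ and $h$ small. Hence $w>0$ wherever $\sin^\nu t<c_2h^{p'}$. The time $\Theta$ per period during which $w>0$ is thus at least $2(c_2h^{p'})^{1/\nu}$.

For this scalar equation, one step of (3.3) multiplies $z_n$ by the Taylor polynomial of degree $p$ of the exponential, evaluated at $\int_{t_n}^{t_{n+1}}A_w\,dt$. Here $A_w=-\theta-\mathbf 1_{\{w>0\}}$. Consequently

$$
\hat\lambda=\lambda e^{-\Theta}\big(1+O(h^p)\big),
$$

and the claim follows because $p>p'/\nu$. ∎
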